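# Singer's theorem for any number of Liouvillian first integrals

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a necessary and sufficient algebraic condition for a rational vector field on $\mathbb C^n$ to have $r$ functionally independent Liouvillian first integrals, for every $r$. It is Singer's condition with the closed one-form replaced by a flat triangular matrix of algebraic one-forms. In particular, all $r$ integrals can be chosen in the Picard–Vessiot ring of a single linear system. If there is no rational first integral, one layer of exponentials and $r$ layers of quadratures suffice, and the number $r$ is optimal. We also show that $n-1$ independent Darboux Jacobian multipliers do not imply Liouvillian integrability when $n\ge3$, contrary to a published statement.

## 1. Introduction

Let $X=\sum P_i\partial_i$ be a nonzero rational vector field on $\mathbb C^n$. A *Liouvillian extension* of $\mathbb C(x)=\mathbb C(x_1,\dots,x_n)$ is a differential field with constants $\mathbb C$, obtained by adjoining finitely many elements $t$ in turn. At each step either $t$ is algebraic over the preceding field, or $dt$ or $dt/t$ has coefficients in that field. Functions $H_1,\dots,H_r$ are *independent* if $dH_1\wedge\dots\wedge dH_r\neq0$. The field $X$ is *Liouvillian integrable* if it has $n-1$ independent Liouvillian first integrals.

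### Previous results

* Singer [Si] proved that a planar field has a Liouvillian first integral if and only if it has an integrating factor $\exp\int\alpha$, with $\alpha$ closed and rational.
* Zhang [Zh, Theorem 1.2] proved that a Liouvillian integrable polynomial field on $\mathbb C^n$ has a Darboux Jacobian multiplier. This is a function $J=\exp(g/h)\prod f_i^{l_i}$, with $g,h,f_i$ polynomials and $l_i\in\mathbb C$, such that $\operatorname{div}(JX)=0$. His Theorem 1.1 states, as a partial converse, that $n-1$ independent Darboux Jacobian multipliers imply Liouvillian integrability.
* Aziz, Christopher, Pantazi and Walcher [ACPW] proved that a field with a Liouvillian first integral has *one* first integral of the form $\int e^{\int\alpha}\omega$, with $\alpha,\omega$ algebraic. Algebraic coefficients cannot be avoided [CPW].
* Kumbhakar, Sahu and Srinivasan [KSS] extended this to general base fields. They showed that a field with a Liouvillian first integral has *one* first integral in the Picard–Vessiot ring of a Liouvillian Picard–Vessiot extension.

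Casale [Ca] had earlier generalized Singer's theorems to higher dimension by way of the Malgrange groupoid; for that work we rely on its abstract and the account in [KSS]. Several independent *elementary* integrals are treated in [HZ].

The reductions in [ACPW] and [KSS] produce a single integral and do not keep track of independence. Zhang's multiplier records only the Jacobian determinant of a complete set of integrals. We reduce all the integrals at once, with no loss of independence.

### New results

Fix an algebraically closed differential field $\mathbb L\supset\mathbb C(x)$ with two properties. Every finite subset lies in a Liouvillian extension of $\mathbb C(x)$, and every closed one-form over $\mathbb L$ can be written both as $du$ and as $de/e$. Such a field is obtained by adjoining the missing elements transfinitely, and every Liouvillian extension embeds in it.

Let $K\subset \mathbb L$ be the field of algebraic functions, and let
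$$\mathcal E=\{e\in\mathbb L^*: de/e\text{ has coefficients in }K\}.$$
For a differential subring $B\subset\mathbb L$, let $B^+$ be the ring generated over $B$ by all $u\in \mathbb L$ such that $du$ has coefficients in $B$. Put
$$A_0=K[\mathcal E],\qquad A_{j+1}=A_j^+,\qquad A=\bigcup_jA_j .$$

In $A$, exponentials are taken only at the first step, and no division is performed afterwards. This ring is much smaller than $\mathbb L$. By Lemma 4, the partial derivatives of all orders of an element of $A$ span a finite-dimensional space over $\mathbb C(x)$. This excludes, for example, $x_1^{x_2}$, $1/\log x_1$ and $\exp(\exp x_1)$.

**Theorem 1.** *For every $r\ge1$ the following are equivalent.*

* **(a)** *$X$ has $r$ independent Liouvillian first integrals.*
* **(b)** *$X$ has $r$ independent first integrals in $A$.*
* **(c)** *For some $m$ there are a lower triangular $m\times m$ matrix $\Omega$ and a row $\theta=(\theta_1,\dots,\theta_m)$ of one-forms over $K$ such that*
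$$d\Omega=\Omega\wedge\Omega,\qquad d\theta=\theta\wedge\Omega,\qquad\theta(X)=0,\qquad \dim_K\langle\theta_1,\dots,\theta_m\rangle\ge r .$$

For $m=1$, condition (c) is Singer's. The case $r=1$ of the theorem follows from [ACPW] and [KSS]. The case $r=n-1$ replaces Zhang's necessary condition by a necessary and sufficient one.

Let $\rho$ and $s$ be the maximal numbers of independent Liouvillian and rational first integrals, respectively. Let $Q$ be the ring of elements of $A$ that are functionally dependent on the rational first integrals. Put $B_0=A_0[Q]$ and $B_{j+1}=B_j^+$. If $s=0$, then $Q=\mathbb C$ and $B_j=A_j$.

**Theorem 2.** *Any $s$ independent rational first integrals $H_1,\dots,H_s$ can be completed to first integrals $H_1,\dots,H_\rho\in A$ with the following properties.*

* **(i)** *There are $\gamma_j\in\mathcal E$ and nonzero $j$-forms $\Theta_j$ over $K$ such that*
$$dH_1\wedge\dots\wedge dH_j=\gamma_1\cdots\gamma_j\,\Theta_j\qquad(1\le j\le\rho).\tag{1}$$
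* **(ii)** *$H_{s+j}\in B_j$ for $1\le j\le\rho-s$. In particular, if $s=0$, then $H_j\in A_j$ for all $j$.*

*The bound in (ii) is sharp. For $r\ge2$ the system*
$$\dot x=1,\qquad \dot y_j=\frac{y_1\cdots y_{j-1}}{x-j}\quad(1\le j\le r)\tag{2}$$
*has $s=0$ and $\rho=r$, but it does not have $r$ independent first integrals in $A_{r-1}$.*

Part (i) gives a whole flag of multipliers. Its first member is the theorem of [ACPW]. When $\rho=n-1$, its last member gives Zhang's Theorem 1.2 (see §4). Integrals of Singer's form $\int e^{\int\alpha}\omega$ lie in $A_1$, so (2) shows that they do not suffice, already in dimension three.

Finally, the sufficient condition in [Zh, Theorem 1.1] is not valid.

**Theorem 3.** *For $n\ge3$, the system*
$$\dot x=1,\qquad\dot z=1-(x^2+y)z,\qquad \dot y=\dot w_1=\dots=\dot w_{n-3}=0\tag{3}$$
*has $n-1$ independent Darboux Jacobian multipliers, but only $n-2$ independent Liouvillian first integrals.*

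To our knowledge, Theorem 1 for $r\ge2$, Theorem 2 apart from the two cases just mentioned, and Theorem 3 are new.

Series expansion in the top generator of a tower is a standard device in this subject; see [Zh], and [ACPW] for Puiseux series. Those arguments keep one coefficient. We deform the generator by a constant parameter, adjoin formal exponentials as in the formal theory of linear equations [PS, Ch. 3], and keep all the coefficients. The Wronskian argument in §5 is related to one in [KSS]. The bound in Theorem 2(ii) is analogous to the bound of Epstein and Thurston [ET] on the derived length of nilpotent Lie algebras of vector fields.

**Notation.** Differential rings are commutative $\mathbb C(x)$-algebras with commuting derivations $\partial_1,\dots,\partial_n$ extending the usual ones. We write $S^X$ for the kernel of $X$ in $S$. For $T\subset S$, we write $\operatorname{rk}T$ for the largest number of independent elements of $T$.

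## 2. The rings $A(F)$

Let $F$ be an algebraically closed differential field with $K\subset F\subset\mathbb L$. Define $\mathcal E(F)$, $A_j(F)$ and $A(F)$ as above, with $F$ in place of $K$. Every closed one-form over $A(F)$ has a primitive in $A(F)$.

**Lemma 4.** *Every finite subset of $A(F)$ lies in a differential subring*
$$R=F[e_1^{\pm1},\dots,e_p^{\pm1}][u_1,\dots,u_q]\subset A(F)$$
*with the following properties.*

1. *The $e_i$ and $u_i$ are algebraically independent over $F$, and $e_i\in\mathcal E(F)$. The form $du_i$ has coefficients in $R_{i-1}=F[e_1^{\pm1},\dots,e_p^{\pm1}][u_1,\dots,u_{i-1}]$.*
2. *$R$ is simple: it has no proper nonzero differential ideal.*
3. *Every finite subset of $R$ lies in an $F$-space with a basis $v=(v_1,\dots,v_m)^T$ such that $dv=\Omega v$, where $\Omega$ is lower triangular over $F$ and $d\Omega=\Omega\wedge\Omega$.*

*Proof.* Elements of $\mathcal E(F)$ in distinct classes modulo $F^*$ are linearly independent over $F$. Indeed, a shortest relation can be written $1+f_2+\dots+f_l=0$, with the $f_i$ in distinct nontrivial classes. Its derivatives are shorter relations, so $f_2$ is constant, a contradiction.

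The group $\mathcal E(F)/F^*$ is torsion-free because $F$ is algebraically closed. The finitely many exponentials that we need therefore lie in a Laurent polynomial ring $R_0$ as in the statement. In a nonzero differential ideal of $R_0$, take a nonzero element with fewest terms, normalized so that one term is $1$. Its derivatives have fewer terms, so it is a nonzero constant. Thus $R_0$ is simple.

Now adjoin the required primitives one at a time. Suppose that $R_{i-1}$ is simple and that $du$ has coefficients in $R_{i-1}$.

If $u$ is algebraic over $\operatorname{Frac}R_{i-1}$, its normalized trace has the same differential, so $u\in\operatorname{Frac}R_{i-1}$. Then $\{b\in R_{i-1}:bu\in R_{i-1}\}$ is a nonzero differential ideal. Hence $u\in R_{i-1}$, and we omit it.

If $u$ is transcendental, consider a nonzero differential ideal of $R_{i-1}[u]$. The leading coefficients of its elements of least degree, together with $0$, form a differential ideal of $R_{i-1}$. So one such element is monic. Its derivatives have smaller degree and therefore vanish, so it is a nonzero constant. This proves 1 and 2.

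For 3, give the $e_i$ weight $0$. Give each $u_i$ a positive integer weight larger than that of every monomial occurring in $du_i$. A partial derivative of a monomial is then an $F$-multiple of that monomial plus finitely many terms of smaller weight. So any finite set of monomials lies in a finite set whose span is stable under the derivations. Order this set by increasing weight to obtain $v$. Flatness follows from $d^2v=0$ and the linear independence of the $v_i$. ∎

**Lemma 5.**

* **(a)** *Let $S\neq0$ be a differential $F$-algebra. Suppose that every closed one-form over $F$ is the logarithmic differential of a unit of $S$, and that every closed one-form over $S$ is exact. Then each ring $R$ of Lemma 4 embeds in $S$ as a differential $F$-algebra.*
* **(b)** *If $0\ne h\in A(F)$ and $Xh=bh$ with $b\in F$, then $Xe=be$ for some $e\in\mathcal E(F)$.*
* **(c)** *If $B$ is a differential ring with $A_0(F)\subset B\subset A(F)$, then $A(F)\cap\operatorname{Frac}B=B$.*

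*Proof.* (a) Send each $e_i$ to a unit with the same logarithmic differential. Then send each $u_i$ in turn to a primitive of the image of $du_i$. The map is injective because $R$ is simple.

(b) Choose $R\ni h$. The leading coefficient of $h$ in $u_q$ satisfies the same equation. Repeating this, we may assume $h\in R_0$. Each nonzero term of $h$ then satisfies the equation and lies in $\mathcal E(F)$.

(c) Let $f\in A(F)\cap\operatorname{Frac}B$, and let $M$ be the $F$-span of $f$ and all its derivatives. By Lemma 4, $M$ is finite-dimensional. So $I=\{b\in B:bM\subset B\}$ is a nonzero differential ideal of $B$.

A nonzero element of $I$ and its derivatives span a space $M'\subset I$, contained in a space with a triangular basis $v$. The first nonzero intersection $M'\cap\langle v_1,\dots,v_i\rangle$ is a line stable under the derivations. It is spanned by an element of $\mathcal E(F)$, which is a unit of $B$. Hence $I=B$ and $f\in B$. ∎

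## 3. Descent without loss of rank

**Proposition 6.** *Let $t\in\mathbb L$ be transcendental over $F$, and suppose that $dt$ or $dt/t$ has coefficients in $F$. Let $F'\subset\mathbb L$ be the algebraic closure of $F(t)$. Then*
$$\operatorname{rk}A(F')^X\le\operatorname{rk}A(F)^X .$$

*Proof.* **Step 1: deforming $t$.** Let $\varepsilon$ be an indeterminate and put
$$P=\bigcup_{m\ge1}A(F)((\varepsilon^{1/m})),$$
with the derivations acting on coefficients. This is a domain, and the derivations do not lower the order in $\varepsilon$. Every closed one-form over $P$ is exact, by integrating each coefficient.

By Puiseux's theorem, $F'$ embeds over $F(t)$ in the field $\bigcup_mF((t^{-1/m}))$. Compose this embedding with one of the following substitutions, for $q\in\mathbb Q$.

* If $dt$ has coefficients in $F$, use $t^q\mapsto\varepsilon^{-q}(1+\varepsilon t)^q$, expanded by the binomial series.
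* If $dt/t$ has coefficients in $F$, use $t^q\mapsto\varepsilon^{-q}t^q$, for a compatible choice of powers $t^q\in\mathcal E(F)$.

We obtain an $F$-algebra homomorphism $\varphi:F'\to P$. The element $\varphi(t)$ is $t+1/\varepsilon$ or $t/\varepsilon$, so it satisfies the same differential equation as $t$. Hence $\varphi$ commutes with the derivations on $F(t)$. Differentiating minimal polynomials shows that it does so on $F'$. By construction, for $a\in F'$,
$$\operatorname{ord}\varphi(a)\ge0\ \Longrightarrow\ \text{the coefficient of }\varepsilon^0\text{ in }\varphi(a)\text{ lies in }F.\tag{4}$$

**Step 2: formal exponentials.** Let $Z$ be the $\mathbb C$-space of closed one-forms over $F'$. Let $Z_0$ be the subspace of those $\alpha$ for which $\varphi(\alpha)$ has no negative powers of $\varepsilon$. Choose a complement $W$, so that $Z=Z_0\oplus W$. Form the group ring
$$S=\bigoplus_{\alpha\in W}Pz_\alpha,\qquad z_\alpha z_\beta=z_{\alpha+\beta},\qquad dz_\alpha=z_\alpha\,\varphi(\alpha).$$
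The derivations commute because the forms $\alpha$ are closed. Through $\varphi$, the ring $S$ is a differential $F'$-algebra. We check the hypotheses of Lemma 5(a) over $F'$.

If $\alpha\in Z_0$, then (4) gives $\varphi(\alpha)=\alpha_0+dq$, with $\alpha_0$ closed over $F$ and $q\in P$ of positive order. Choose $e\in\mathcal E(F)$ with $de/e=\alpha_0$. The unit $e\exp(q)$ of $P$ has logarithmic differential $\varphi(\alpha)$. Multiplying by the units $z_\beta$ handles every element of $Z$.

For exactness it suffices to treat a closed form $z_\alpha\sum\eta_j\,dx_j$ with $\eta_j\in P$ and $0\ne\alpha\in W$. Write $\varphi(\alpha)=\sum a_jdx_j$ and $\nabla_j=\partial_j+a_j$. These operators commute, and closedness says that $\nabla_i\eta_j=\nabla_j\eta_i$.

Some $a_i$ has negative order. It is a unit, since it lies in the field $\varphi(F')$. The operator $a_i^{-1}\partial_i$ raises orders by at least $-\operatorname{ord}a_i>0$. Therefore $\nabla_i=a_i(1+a_i^{-1}\partial_i)$ is bijective on $P$, by the geometric series. Put $h=\nabla_i^{-1}\eta_i$. Then $\nabla_i(\nabla_jh-\eta_j)=0$ for all $j$, so $z_\alpha h$ is the required primitive.

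**Step 3: for $f\in S^X$, the form $df$ lies in the $S$-span of $d(P^X)$.** Since $X$ preserves each summand of $S$, we may assume that $f=z_\alpha h$ with $0\neq h\in P$.

Choose $q\in P$ with $dq=\varphi(\alpha)$, and put $b=Xq=\varphi(\alpha(X))$. The equation $Xf=0$ reads $Xh=-bh$. Comparing orders gives $\operatorname{ord}b\ge0$. By (4), the constant term $b_0$ of $b$ lies in $F$.

The leading coefficient $h_0\in A(F)$ of $h$ satisfies $Xh_0=-b_0h_0$. By Lemma 5(b) there is $e\in\mathcal E(F)$ with $Xe=-b_0e$. Choose $\ell\in A(F)$ with $d\ell=de/e$.

Write $q=q'+q''$, where $q'$ collects the terms of order $\le0$ and $q''$ those of positive order. Then $Xq'=b_0$ and $Xq''=b-b_0$. It follows that
$$p=q'+\ell\qquad\text{and}\qquad g=h\,e^{-1}\exp(q'')$$
both belong to $P^X$. Moreover
$$df=z_\alpha(dh+h\,dq)=z_\alpha\,e\,\exp(-q'')\,(dg+g\,dp),$$
which proves the claim.

**Step 4: extracting coefficients.** Let $f_1,\dots,f_r\in A(F')^X$ be independent. By Lemmas 4 and 5(a), a differential ring containing them embeds in $S$. Their images are independent elements of $S^X$.

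By Step 3 there are $p_1,\dots,p_r\in P^X$ with $dp_1\wedge\dots\wedge dp_r\ne0$. Each coefficient of this series is a finite sum of forms $dc_1\wedge\dots\wedge dc_r$, where $c_i$ is a coefficient of $p_i$. One of these forms is nonzero. All the $c_i$ lie in $A(F)^X$, because $X$ acts coefficientwise. ∎

## 4. Proofs of Theorem 1 and Theorem 2(i)

**(a)⇒(b).** The given integrals lie in the last field of a chain $K=F_0\subset\dots\subset F_N$ whose steps are as in Proposition 6. Since $F_N\subset A(F_N)$,
$$r\le\operatorname{rk}A(F_N)^X\le\dots\le\operatorname{rk}A(F_0)^X=\operatorname{rk}A^X .$$
The implication (b)⇒(a) is clear.

**(b)⇒(c).** Let $H_1,\dots,H_r\in A^X$ be independent. By Lemma 4, write $H_i=a_iv$, where $a_i$ is a row over $K$ and $dv=\Omega_0v$ is flat and triangular. Put $\theta^{(i)}=da_i+a_i\Omega_0$. Then
$$dH_i=\theta^{(i)}v,\qquad d\theta^{(i)}=\theta^{(i)}\wedge\Omega_0 .$$
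The entries of $v$ are linearly independent over $K$, so $XH_i=0$ gives $\theta^{(i)}(X)=0$. Take $\theta=(\theta^{(1)},\dots,\theta^{(r)})$ and $\Omega=\operatorname{diag}(\Omega_0,\dots,\Omega_0)$. The $\mathbb L$-span of the entries of $\theta$ contains all the $dH_i$, which gives the rank condition.

**(c)⇒(b).** The forms $\Omega_{ii}$ are closed. Choose $Y_{ii}\in\mathcal E$ with $dY_{ii}=\Omega_{ii}Y_{ii}$, and define recursively
$$Y_{ik}=Y_{ii}\int Y_{ii}^{-1}\sum_{k\le l<i}\Omega_{il}Y_{lk}\qquad(i>k).$$
The integrands are closed by flatness. This gives an invertible lower triangular matrix $Y$ over $A$ with $dY=\Omega Y$. Now
$$d(\theta Y)=(d\theta-\theta\wedge\Omega)Y=0.$$
The entries of $\theta Y$ therefore have primitives in $A$. These are first integrals, and their differentials have the same $\mathbb L$-span as the $\theta_i$. This proves Theorem 1. ∎

**Remark.** The same proof applies to the common first integrals of any family of vector fields. It also applies with $\mathbb C(x)$ replaced by any differential field of characteristic zero with algebraically closed constants, as in [KSS].

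**Proof of Theorem 2(i).** Take $(\Omega,\theta)$ as in (c) with $r=\rho$. Append $dH_s,\dots,dH_1$ to $\theta$, a zero diagonal block to $\Omega$, and an identity block to $Y$. By maximality of $\rho$, the entries of $\theta$ span a space of dimension exactly $\rho$.

Read $\theta$ from right to left, and keep the indices $k_1>\dots>k_\rho$ at which the span increases. Let $H_j$ be a primitive of $(\theta Y)_{k_j}$; for $j\le s$ we take the given $H_j$. Since
$$(\theta Y)_k=Y_{kk}\theta_k+\sum_{i>k}Y_{ik}\theta_i,$$
equation (1) holds with $\gamma_j=Y_{k_jk_j}$ and $\Theta_j=\theta_{k_1}\wedge\dots\wedge\theta_{k_j}$. ∎

To recover Zhang's Theorem 1.2, let $\rho=n-1$. Then
$$dH_1\wedge\dots\wedge dH_{n-1}=J\,\iota_X(dx_1\wedge\dots\wedge dx_n)$$
with $J\in\mathcal E$. The closed algebraic form $\alpha=dJ/J$ satisfies $\alpha(X)=-\operatorname{div}X$. So does the average of its conjugates. That average is closed and rational, hence is the logarithmic differential of a Darboux function [Zh, Lemma 2.2].

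## 5. Proof of Theorem 2(ii)

In this section $H_1,\dots,H_\rho\in A^X$ is any system satisfying (1), with $H_1,\dots,H_s$ rational. Put $\Theta_0=1$ and
$$Q_j=\{f\in A: \Theta_j\wedge df=0\}.$$
These are rings, with $\mathbb C=Q_0\subset\dots\subset Q_\rho=A^X$ and $Q_s=Q$. The field $K^X$ is the algebraic closure of $\mathbb C(x)^X$, so $K^X\subset Q_s$.

For $f\in Q_j$ write $df=\sum_{i\le j}(D_if)\,dH_i$. By (1), some $j\times j$ minor of the Jacobian matrix of $H_1,\dots,H_j$ is a unit of $A$. So $D_if\in A$ by Cramer's rule. Wedging $d^2f=0$ with the $dH_l$ for $l\le j$, $l\neq i$, gives $D_if\in Q_j$. In particular $B_0$ is a differential ring. Also, $D_j$ is a derivation of $Q_j$ with kernel $Q_{j-1}$, and
$$\Theta_{j-1}\wedge df=(\gamma_jD_jf)\,\Theta_j\qquad(f\in Q_j).\tag{5}$$

### Facts from Picard–Vessiot theory

By Lemma 4 and §4, every finite subset of $A$ lies in the Picard–Vessiot ring $R=K[Y,\det Y^{-1}]\subset A$ of a triangular system. Call such a ring *admissible* if it contains all the $H_j$ and $\gamma_j^{\pm1}$. Let $E=\operatorname{Frac}R$.

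The Galois group $G$ of $E/K$ is solvable, and it is connected because $K$ is algebraically closed. Let $U$ be its unipotent radical. We use the following standard facts ([Ko]; [PS, Ch. 1 and Appendix D]).

* **(G1)** Closed subgroups of $G$ correspond bijectively to intermediate differential fields of $E/K$. In particular $E^G=K$.
* **(G2)** $R\cong K\otimes_{\mathbb C}\mathbb C[G]$ as a $K$-algebra with $G$-action. This is the torsor theorem over an algebraically closed field.
* **(G3)** The common eigenvectors of $G$ in $E$ are the elements of $\mathcal E\cap E$. They are units of $R$, and the subgroup fixing all of them is $U$. By the Lie–Kolchin theorem, every nonzero $G$-stable $\mathbb C$-subspace of $R$ contains one.

For admissible $R$, the ring $Q_j\cap R$ is stable under $G$ and under $D_1,\dots,D_j$.

**Lemma 7.** *Let $s<j\le\rho$. There are a derivation $D$ of $Q_j$ with kernel $Q_{j-1}$, and an element $u_j\in Q_j$ with $Du_j\in\{0,1\}$, such that for every admissible $R\ni u_j$:*

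* *$D$ commutes with $U$ on $Q_j\cap R$;*
* *the ring $Q_j\cap R$ is generated by $Q_{j-1}\cap R$, by $u_j$, and by $\mathcal E\cap Q_j\cap R$.*

*If $\gamma_j=1$, one can take $D=D_j$ and $u_j=H_j$, and $D$ commutes with $G$.*

*Proof.* We distinguish two cases.

*Case I:* the set $K^*\gamma_j^{-1}$ contains some $c\in Q_j$. Put $D=c^{-1}D_j$ and $\delta=1$. If $\gamma_j=1$, take $c=1$.

*Case II:* there is no such $c$. Put $D=D_j$ and $\delta=\gamma_j$.

Let $R$ be admissible. In both cases, (5) shows that $\delta D$ commutes with $G$. Writing $\sigma\delta=\chi(\sigma)\delta$ for $\sigma\in G$, we get $\sigma D\sigma^{-1}=\chi(\sigma)^{-1}D$. Hence $D$ commutes with $U$.

Let $0\neq f\in Q_j\cap R$. Put $N=\operatorname{Frac}(Q_j\cap R)$, and let $k$ be the kernel of $D$ in $N$. The $k$-span $V$ of the orbit $Gf$ is $G$-stable and has finite dimension $l$. The Wronskian construction gives a unique operator
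$$L=D^l+a_1D^{l-1}+\dots+a_l,\qquad a_i\in N,$$
that annihilates $V$. By uniqueness, $\sigma a_i=\chi(\sigma)^{-i}a_i$. Thus $a_i\delta^i\in K$.

In Case I this gives $a_i\in K\cap N\subset K^X$. In Case II, an $i$-th root of a nonzero $a_i$ would lie in $K^*\gamma_j^{-1}\cap Q_j$, so all the $a_i$ vanish.

In both cases $L$ has coefficients in $K^X$, which is algebraically closed and is killed by $D$. Hence $f=\sum f_\lambda$, where $\lambda\in K^X$ and $f_\lambda\in Q_j\cap R$ is killed by a power of $D-\lambda$.

Suppose $\lambda\neq0$ and $f_\lambda\ne0$. Then we are in Case I, and the $\lambda$-eigenspace of $D$ in $Q_j\cap R$ is nonzero and $G$-stable. By (G3) it contains some $e\in\mathcal E$, and $f_\lambda/e$ is killed by a power of $D$.

Let $\mathcal N\subset Q_j$ be the ring of elements killed by a power of $D$. We have shown that $Q_j\cap R$ is generated by $\mathcal N\cap R$ and $\mathcal E\cap Q_j\cap R$.

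If $D\mathcal N=0$, take $u_j=0$. Otherwise, for some admissible $R$, the $G$-stable space $\{Dg: g\in Q_j\cap R,\ D^2g=0\}$ is nonzero. It contains some $e=Dg\in\mathcal E$, and then $D(g/e)=1$. Take for $u_j$ any element of $Q_j$ with $Du_j=1$.

Now let $R\ni u_j$ be admissible. If $h\in Q_j\cap R$ and $D^{m+1}h=0$, then $D^mh\in Q_{j-1}\cap R$, and $D^m$ kills $h-u_j^mD^mh/m!$. Induction on $m$ gives $\mathcal N\cap R=(Q_{j-1}\cap R)[u_j]$. ∎

Let $R$ be admissible and contain all the $u_j$. Let $U_0$ be the subgroup of $U$ that fixes $Q_s\cap R$ pointwise, and put $U_{i+1}=[U_i,U_i]$.

**Claim A.** *For $s\le j\le\rho$, the group $U_{j-s}$ fixes $Q_j\cap R$ pointwise.*

This holds for $j=s$ by definition. Suppose it holds for $j-1$, and let $\sigma\in U_{j-s-1}$. Then $D(\sigma u_j-u_j)=0$, so $\sigma u_j-u_j\in Q_{j-1}\cap R$. This ring is fixed by $U_{j-s-1}$, so $\sigma\mapsto\sigma u_j-u_j$ is a homomorphism to an abelian group. Thus $U_{j-s}$ fixes $u_j$. It also fixes the other generators in Lemma 7.

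**Claim B.** *$E^{U_i}\subset\operatorname{Frac}B_i$ for all $i\ge0$.*

By (G1) and (G3), the field $E^{U_0}$ is generated by $K$, $\mathcal E\cap E$ and $Q_s\cap R$. This settles $i=0$.

Assume the claim for $i$. Let $c_1,\dots,c_l:U_i\to\mathbb C$ be linear coordinates on the vector group $U_i/U_{i+1}$. The variety $G/U_i$ is affine because $G$ is solvable. Since $U_i$ is unipotent, the torsor $G\to G/U_i$ is trivial. By (G2) there are therefore $t_1,\dots,t_l\in R$ with
$$\sigma t_k=t_k+c_k(\sigma)\qquad(\sigma\in U_i).$$
The partial derivatives of $t_k$ are fixed by $U_i$. By the induction hypothesis and Lemma 5(c), they lie in $B_i$. So $t_k\in B_{i+1}$. By (G1), $E^{U_{i+1}}=E^{U_i}(t_1,\dots,t_l)$, which proves the claim.

The ring $R$ can be chosen to contain any given element of $A$. The two claims and Lemma 5(c) therefore give
$$Q_j\subset B_{j-s}\qquad(s\le j\le\rho).$$
As $H_j\in Q_j$, Theorem 2(ii) follows. ∎

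## 6. Sharpness

The vector field of (2) is
$$X=\partial_x+\sum_{j=1}^r\frac{\xi_j}{x-j},\qquad \xi_j=y_1\cdots y_{j-1}\,\partial_{y_j}.$$
Multiplying by $\prod(x-j)$ makes it polynomial without changing its first integrals.

**The group.** Give $y_j$ weight $2^{j-1}$. Each $\xi_j$ lowers weights by one. So the Lie algebra $\mathfrak u$ generated by the $\xi_j$ acts faithfully and nilpotently on the polynomials in $y$ of weight at most $2^{r-1}$. The $\xi_j$ form a basis of $\mathfrak u/[\mathfrak u,\mathfrak u]$. The unipotent group $\mathcal U=\exp\mathfrak u$ acts on $\mathbb C[y]$ by ring automorphisms of the form $y_j\mapsto y_j+p_j(y_1,\dots,y_{j-1})$.

For $j>k+1$ we have
$$[\partial_{y_{k+1}},\,y_{k+1}\cdots y_{j-1}\partial_{y_j}]=y_{k+2}\cdots y_{j-1}\partial_{y_j}.$$
By induction on $k$, the derived algebra $\mathfrak u^{(k)}$ contains $y_{k+1}\cdots y_{j-1}\partial_{y_j}$ for all $j>k$. In particular $\mathcal U$ contains all translations, and its $(r-1)$-st derived group contains the translations of $y_r$.

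**The first integrals.** The equation
$$dg=-\sum_j\frac{dx}{x-j}\,\xi_j\,g$$
has a solution $g\in\mathcal U(A)$ whose entries are iterated integrals in $x$. The functions $H_j=g(y_j)$ are independent first integrals, so $\rho=r$.

Let $R\subset A$ be the Picard–Vessiot ring of a triangular system, containing the entries of $g$. Its Galois group $G$ acts by $\sigma g=g\,g_\sigma$ with $g_\sigma\in\mathcal U(\mathbb C)$. Hence
$$\sigma H_j=(g_\sigma y_j)(H_1,\dots,H_r).$$

The image of $g$ in $\mathcal U/[\mathcal U,\mathcal U]$ has coordinates $-\log(x-j)$, which are algebraically independent over $K$. So $G$ maps onto this quotient. Since $\mathcal U$ is nilpotent, $G$ maps onto $\mathcal U$. A torus has trivial image in $\mathcal U$, so $U$ also maps onto $\mathcal U$.

Each form $dH_1\wedge\dots\wedge dH_j$ is $G$-invariant. Thus (1) holds with all $\gamma_j=1$.

**There is no rational first integral.** Let $M$ be the field generated over $\mathbb C$ by $x$ and the entries of $g$. Then $M(y_1,\dots,y_r)=M(H_1,\dots,H_r)$. The $H_j$ are algebraically independent over $M$, and $X$ acts on this field as $\partial_x$ on the coefficients in $M$. Its kernel is therefore $\mathbb C(H_1,\dots,H_r)$.

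A rational first integral lies in this kernel and is $G$-invariant. It is then invariant under all translations of the $H_j$, so it is constant. Hence $s=0$, and §5 applies with $U_0=U$.

**The lower bound.** Any given element of $A_i$ is fixed by $U_i$ once $R$ is large enough. Indeed, $U$ fixes exponentials. If $U_i$ fixes $du$, then it acts on $u$ by adding constants, so $U_{i+1}$ fixes $u$. On the other hand, for every $c\in\mathbb C$ the group $U_{r-1}$ contains an element sending $H_r$ to $H_r+c$.

Let $e\in\mathcal E\cap Q_r$. Then $\lambda=D_re/e$ is a $G$-invariant first integral, hence a constant. Choose $\ell\in A_1$ with $d\ell=de/e$. Then $\ell-\lambda H_r\in Q_{r-1}$. For large $R$, the group $U_{r-1}$ fixes this element by Claim A, and it fixes $\ell$ because $r\ge2$. Hence $\lambda=0$, that is, $e\in Q_{r-1}$.

Lemma 7 now gives $A^X=Q_{r-1}[H_r]$. An element of $A_{r-1}^X$ is thus a polynomial in $H_r$ over $Q_{r-1}$ that is invariant under all translations of $H_r$. It therefore lies in $Q_{r-1}$. Hence $\operatorname{rk}A_{r-1}^X\le r-1$, which completes the proof of Theorem 2. ∎

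## 7. Proof of Theorem 3

Put $a=x^2+y$ and $p=(y,w_1,\dots,w_{n-3})$. The vector field of (3) is $X=\partial_x+(1-az)\partial_z$, with divergence $-a$. The function
$$J=\exp(x^3/3+xy)$$
satisfies $XJ=aJ$. So $J,\ yJ,\ w_1J,\dots,w_{n-3}J$ are $n-1$ independent Darboux Jacobian multipliers. The $n-2$ components of $p$ are first integrals.

**Step 1.** *Let $k\supset\mathbb C(y)$ be a field on which $\partial_x$ vanishes. Then*
$$\partial_x\psi+a\psi=1\tag{6}$$
*has no solution algebraic over $k(x)$.*

The normalized trace of such a solution would be a solution in $k(x)$. It has no finite pole, since differentiation raises the order of a pole. So it is a nonzero polynomial, and the left side of (6) has degree at least two. This is impossible.

**Step 2.** *We have $s=n-2$, and no $\mu\in K^*$ satisfies $X\mu=a\mu$.*

Suppose that $M\ne0$ is rational and $XM=\nu aM$ with $\nu\in\mathbb Z$. Factor $M$ as a function of $z$ over the algebraic closure of $\mathbb C(x,p)$. Since $XM/M$ has no pole in $z$, any zero or pole $z=\psi$ of $M$ satisfies (6). By Step 1, $M$ does not depend on $z$.

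Then $\partial_xM/M=\nu a$ must vanish at $x=\infty$. Hence $\nu=0$ and $M\in\mathbb C(p)$. This proves the first assertion. The second follows by taking for $M$ the norm of $\mu$.

**Step 3.** *If $\rho=n-1$, then some $\Phi\in\mathbb L$ satisfies $\partial_x\Phi=J$.*

Apply Theorem 2(i) with $(H_1,\dots,H_{n-2})=p$, and put $H=H_{n-1}$. We have $\partial_zH\neq0$, for otherwise $\partial_xH=0$ as well and $H$ would depend on $p$. By (1), $e=\partial_zH$ lies in $\mathcal E$.

Every first integral $f$ satisfies $X(\partial_zf)=a\,\partial_zf$. Hence $e/J\in\mathcal E$ is a first integral, and so is its logarithm $\ell$. Since $\partial_z\ell\in K$, Step 2 forces $\partial_z\ell=0$.

Dividing $H$ by the first integral $e/J$, we may therefore assume that $\partial_zH=J$. Then $\Phi=zJ-H$ satisfies $\partial_z\Phi=0$, and so $\partial_x\Phi=X\Phi=X(zJ)=J$.

**Step 4.** *The Airy operator $\partial_y^2+y$ is injective on $\mathbb L$.*

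A nonzero solution $u$ would give a solution $v=\partial_yu/u$ of
$$\partial_yv+v^2+y=0.$$
Suppose that $v\in F'$, with $F\subset F'$ as in Proposition 6. Comparing orders in the equation gives $\operatorname{ord}\varphi(v)\ge0$. By (4), the constant term of $\varphi(v)$ is a solution in $F$.

Descending along a tower, we obtain an algebraic solution. But the Airy equation has differential Galois group $\mathrm{SL}_2$, so its Riccati equation has no algebraic solution [Ka, Ch. VI]. Here the variables other than $y$ are treated as constants.

**Step 5.** *No $\Phi\in\mathbb L$ satisfies $\partial_x\Phi=J$.*

Suppose that $\Phi$ does. Let $k$ be the kernel of $\partial_x$ in $\mathbb L$; it is stable under all the derivations. We have
$$\partial_x(\partial_y^2+y)\Phi=(x^2+y)J=\partial_xJ.$$
Hence $(\partial_y^2+y)\Phi=J+g$ for some $g\in k$. By Step 4, $\Phi$ is the only solution of this equation in $\mathbb L$. So $\Phi$ is fixed by every differential automorphism over $k(x,J)$ of a differential subfield of $\mathbb L$ containing $k(x,J,\Phi)$.

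The element $\Phi$ lies at the top of a chain of steps $F\subset F'$ as in Proposition 6, starting from the algebraic closure of $k(x,J)$. If $\Phi\in F'$, then invariance under $\operatorname{Gal}(F'/F(t))$ gives $\Phi\in F(t)$. Invariance under $t\mapsto t+c$, or under $t\mapsto ct$, for $c\in\mathbb C^*$, then gives $\Phi\in F$. Descending the chain and using Galois invariance once more, we find $\Phi\in k(x,J)$.

The function $J$ is transcendental over $k(x)$. Otherwise its norm $M\in k(x)$ would satisfy $\partial_xM/M=\nu a$ with $\nu\ge1$, which is impossible at $x=\infty$. Expand $\Phi$ as a Laurent series in $J$ over $k(x)$. The coefficient of $J$ satisfies (6), contradicting Step 1.

Steps 3 and 5 show that $\rho=n-2$. ∎

The gap in the proof of [Zh, Theorem 1.1] is visible in this example. The last quadrature there is taken on the level sets of the other integrals, which are treated as parameters. A Liouvillian step requires *all* partial derivatives of the new element to lie in the preceding field, including the derivatives with respect to those parameters. For (3) the quadrature gives
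$$zJ-\int_0^x\exp(\tau^3/3+\tau y)\,d\tau .$$
This is Liouvillian in $(x,z)$ for each fixed $y$, but by Step 5 it is not Liouvillian in $(x,y,z)$.
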